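# Self-consistent model of a magnetic solid with fluctuating local strain: equation of state and exact critical exponents

Claude

*Autonomous unpublished manuscript*

## Abstract

The self-consistent theory of magnetoelastic solids assumes that all exchange integrals respond to one uniform deformation. We remove this assumption and study a finite-range spin–phonon Hamiltonian on the simple cubic lattice, in which the exchange depends on the fluctuating volume of cells of $R^3$ atoms. For quantum phonons, quantum spins of any magnitude and any cubic elastic anisotropy, the Gibbs and Helmholtz energies are determined with an error $O(1/R)$. No molecular field approximation is made. First-order transitions and van der Waals loops are shown to survive at finite $R$.

The main result concerns the critical points at which these transitions end. For Ising spins in a non-zero field on a classical lattice, we prove that the exponents are exactly $\beta=1/2$, $\gamma=1$, $\delta=3$ for every sufficiently large but fixed $R$. There is no crossover to Ising behaviour, although the system is three-dimensional and all its interactions have finite range. The same holds for nearest-neighbour exchange depending on individual bond lengths, if the crystal is stiff enough in shear.

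## 1. Introduction

The state of a magnetic solid is described by a mechanical pair of variables $(p,V)$ and a magnetic pair $(h,m)$. The two are linked because exchange integrals depend on interatomic distances. Balcerzak, Szałowski and Jaščur [1] described this link by adding the Morse, Debye and molecular field energies and minimizing the sum over magnetization and volume. The scheme was later applied to external fields, RKKY exchange and exactly solved chains [2]. A recent calculation of the same type gives a first-order line that ends at a critical point [3].

These works, like the older theories of magnetovolume transitions [4], take the deformation to be uniform. This amounts to an interaction of infinite range, and it produces van der Waals loops and classical exponents even in one dimension. In a fluid with short-range forces both features are artefacts. Whether they are real in a solid cannot be decided within the scheme itself.

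Local strain has been studied by several other methods. The Baker–Essam model [5] is solvable but has no shear rigidity. The effect of shear on the Curie point was analysed in Refs. [6]. Levanyuk and Sobyanin, and later others, argued that shear rigidity makes Landau theory exact at an isostructural critical point [7]. This prediction underlies current work on critical elasticity [8] and agrees with simulations of related models [9]. Non-convex energies and hysteresis are also familiar in the continuum theory of coherent phases [10]. On the rigorous side, the Lebowitz–Penrose theorem [11] treats the limit of infinite range only. Smoothness of the free energy has been proved for classical gradient models without spins, at low temperature and small strain [12], and up to second order for convex scalar models [13].

To our knowledge, however, the prediction of Refs. [7] has not been proved for a finite-range Hamiltonian in three dimensions. The difficulty is that an anisotropic crystal transmits an interaction decaying as $r^{-3}$. It is not absolutely summable, and at the critical point it is not weak.

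The aim of this paper is to give such a proof, and to derive the scheme of Ref. [1] from a local Hamiltonian with a controlled error. The central step is a bound on high derivatives of the free energy which is uniform in the size of the sample and holds at the critical point itself.

Section 2 defines the model, Section 3 presents the results, and Section 4 discusses their scope. The longer proofs are in Appendices A–D. Appendix E treats exchange depending on bond lengths.

## 2. Theoretical model

The Hamiltonian consists of a lattice part and a magnetic part:

$$H=H_V+H_m. \tag{1}$$

The lattice constant and $k_{\rm B}$ are set to 1. The letters $C,c$ denote positive constants independent of the sample size, the cell size and the deformation. They are locally uniform in $T>0$ and in the admitted values of $h$.

### 2.1. Lattice subsystem

We take a periodic simple cubic lattice of $N=L^3$ atoms. Atom $x$ is displaced by $\varepsilon x/3+u_x$, where $u$ is periodic and $\sum_xu_x=0$. In linear elasticity the volume is $V=N(1+\varepsilon)$.

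The harmonic energy is a sum of translates of a finite-range quadratic form in displacement differences. It has full cubic symmetry and is invariant under infinitesimal rotations. It can be written as $\frac12NK\varepsilon^2+\frac12u\cdot Du$, where $K=(C_{11}+2C_{12})/3$. The dynamical matrix is real and even, and $D(k)=A(k)+O(|k|^4)$, with $A(k)$ the acoustic matrix. We assume stability:

$$K>0,\qquad \mu:=\min\{C_{44},\tfrac12(C_{11}-C_{12})\}>0,\qquad D(k)\ge c|k|^2\ \text{ on }[-\pi,\pi]^3. \tag{2}$$

Springs between first and second neighbours are an example.

A non-uniform change of volume is governed by the modulus

$$M=\min_{|n|=1,\ a\cdot n=1}a\cdot A(n)a=\Big[\max_{|n|=1}n\cdot A(n)^{-1}n\Big]^{-1}.$$

The strain $\mathrm{sym}(a\otimes n)$ has trace 1, and its traceless part has squared norm at least $2/3$. Hence

$$\Delta:=M-K\ge\tfrac43\mu>0. \tag{3}$$

We divide the lattice into $\mathcal N=N/R^3$ cubic cells $B$ of side $R$. The volume deformation of a cell is

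$$\varphi_B=\varepsilon+\theta_B,\qquad \theta_B=\frac1{R^3}\sum_{x\in B}(\mathrm{div}\,u)_x,\qquad (\mathrm{div}\,u)_x=\frac12\sum_{i=1}^3\big(u^i_{x+e_i}-u^i_{x-e_i}\big). \tag{4}$$

Note that $\sum_B\theta_B=0$. The lattice Hamiltonian is

$$H_V=\tfrac12NK\varepsilon^2+H_{\rm ph}+R^3\sum_BW(\varphi_B),\qquad H_{\rm ph}=\sum_x\frac{P_x^2}{2m_0}+\tfrac12u\cdot Du, \tag{5}$$

where $W$ is an anharmonic energy, which may depend smoothly on $T$. The lattice may be quantum or classical. The free energy per atom of $H_{\rm ph}$ is denoted by $f_{\rm ph}(T)$.

### 2.2. Magnetic subsystem

Each atom carries a spin $S$, and

$$H_m=-\sum_BJ(\varphi_B)\sum_{x\in B}E_x-h\sum_xS^z_x,\qquad E_x=\frac12\sum_yj(y-x)\big[S^z_xS^z_y+\lambda\,\mathbf S^\perp_x\cdot\mathbf S^\perp_y\big]. \tag{6}$$

Here $j\ge0$ is even and of finite range, with $j(0)=0$. The Ising model has $\lambda=0$ and the Heisenberg model has $\lambda=1$. The functions $J$ and $W$ are smooth and bounded, as is each of their derivatives. On a bounded range of deformations they can therefore reproduce the power-law exchange and the Morse energy of Ref. [1].

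For fixed $R$, every term of $H$ involves only atoms within a bounded distance of each other. Uniform strain corresponds to $R=L$, whereas we let $L\to\infty$ at fixed $R$.

### 2.3. Free energies

The Helmholtz and Gibbs energies per atom are

$$f(\varepsilon,T,h)=-\lim_{L\to\infty}\frac TN\ln{\rm Tr}\,e^{-H/T},\qquad g(p,T,h)=\min_\varepsilon\,[f+p(1+\varepsilon)]. \tag{7}$$

The finite-volume free energies are locally equicontinuous. The limit is taken along any sequence of sizes on which they converge, and all results hold for every such sequence. The formula for $g$ follows from the constant-pressure partition function by Laplace's method.

Let $f_m(J,T,h)$ be the exact free energy of the rigid magnet with uniform $J$. The self-consistent free energy is

$$f_{\rm sc}(\varepsilon)=f_{\rm ph}+\tfrac12K\varepsilon^2+\Phi(\varepsilon),\qquad \Phi(\varepsilon)=W(\varepsilon)+f_m(J(\varepsilon),T,h), \tag{8}$$

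and $g_{\rm sc}$ is obtained from it as in Eq. (7). The Gibbs energy of Ref. [1] is $g_{\rm sc}$ with the lattice terms taken in the Morse–Debye form and $f_m$ taken in the molecular field approximation.

We also need the coherent envelope known from continuum theory [10]:

$$f_*(\varepsilon)=\min_\nu\Big\{\int f_{\rm sc}\,d\nu+\tfrac12\Delta\,{\rm Var}\,\nu\Big\}. \tag{9}$$

The minimum is over probability distributions $\nu$ with mean $\varepsilon$. Equivalently, $f_*+\frac12\Delta\varepsilon^2$ is the convex hull of $f_{\rm sc}+\frac12\Delta\varepsilon^2$. Thus $f_*$ is continuous, and the minimum is attained by a distribution on at most two points.

## 3. Analytical results and discussion

### 3.1. Equation of state

**Theorem 1** (proved in Appendix B). *For any $S$ and $\lambda$, and for a quantum or classical lattice,*

$$|f-f_*|\le C/R,\qquad |g-g_{\rm sc}|\le C/R. \tag{10}$$

The second bound follows from the first, because $f_*$ lies between $f_{\rm sc}$ and its convex hull.

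The addition of lattice and magnetic Gibbs energies, postulated in Ref. [1], is thus correct up to $O(1/R)$ at all temperatures, including the Curie point. At fixed volume, however, the correct function is $f_*$. In general it is neither $f_{\rm sc}$ nor the result of the usual Maxwell construction.

### 3.2. First-order transitions

**Corollary.** *Let a line $\ell\le f_{\rm sc}$ touch $f_{\rm sc}$ at $\varepsilon_1<\varepsilon_2$ and nowhere between them. Let $I\subset(\varepsilon_1,\varepsilon_2)$ be a closed interval. For all sufficiently large $R$, the function $f$ is not convex, and at some pressure the equilibrium deformation jumps across $I$.*

*Proof.* If $f_*(\varepsilon)=\ell(\varepsilon)$, the optimal $\nu$ in Eq. (9) has zero variance, since $\Delta>0$. Then $f_{\rm sc}(\varepsilon)=\ell(\varepsilon)$. It follows that $d=\min_I(f_*-\ell)>0$.

By Theorem 1, $f\ge\ell+d-C/R$ on $I$, while the convex hull of $f$ is at most $\ell+C/R$ there. For $R>2C/d$ the hull lies strictly below $f$ on $I$, so it is affine on $I$. Its slope gives the transition pressure. ∎

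The two phases are separated by a free energy barrier of at least $N(d-2C/R)+o(N)$. Both therefore remain local minima of $f+p\varepsilon$ over an interval of pressures. The usual proof of convexity fails here because two phases of different volume cannot be joined in one lattice at the cost of a surface energy only.

As an example, take the nearest-neighbour quantum Heisenberg ferromagnet with $h=0$ and $W=0$. Let $J(\varepsilon_1-x)=J_1x$ for $0\le x\le x_1=3S^2J_1/K$, with $J_1>0$. Since $\partial f_m/\partial J=0$ at $J=0$, convexity of $f_{\rm sc}$ would require

$$\tfrac12Kx_1^2+f_m(J_1x_1)-f_m(0)\ge0.$$

But $f_m(J)\le-3S^2J$ and $f_m(0)=-T\ln(2S+1)$. Hence the Corollary applies whenever

$$T<\frac{9S^4J_1^2}{2K\ln(2S+1)}. \tag{11}$$

Any non-zero slope thus gives a volume jump once pressure has made the exchange weak enough. This agrees with the Landau-type argument of Ref. [14].

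### 3.3. Critical behaviour

Theorem 1 cannot determine exponents, since an error $C/R$ may hide a singularity. The next result excludes this. Primes denote derivatives with respect to the deformation.

**Theorem 2** (proved in Appendices C and D). *Let the spins be of Ising type, with $J\ge0$, and let the lattice be classical. Suppose that $h_0\ne0$ and*

$$\inf_\varepsilon f''_{\rm sc}(\varepsilon,T_0,h_0)>-\Delta. \tag{12}$$

*There is a neighbourhood $U$ of $(T_0,h_0)$ such that, for each integer $r\ge1$ and all $R\ge R_0(r)$, the function $f$ is $r$ times continuously differentiable on $\mathbb R\times U$, and*

$$\|f-f_{\rm sc}\|_{C^r(\mathbb R\times U)}\le C_rR^{-1/(r+1)}. \tag{13}$$

In particular, the two equations of state $p=-f'$ and $m=-\partial f/\partial h$ approach the self-consistent ones together with their derivatives. Condition (12) holds automatically at the end of a first-order line where $f_{\rm sc}$ becomes convex.

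We call $(\varepsilon_0,T_0)$ an *ordinary critical point* of $f_{\rm sc}$, at fixed $h$, if the usual Landau conditions hold there:

$$f_{\rm sc}''=f_{\rm sc}'''=0,\qquad f_{\rm sc}''''>0,\qquad \partial_Tf_{\rm sc}''\ne0,$$

and $f''_{\rm sc}(\cdot,T_0)$ has a positive lower bound outside each neighbourhood of $\varepsilon_0$.

**Theorem 3.** *For the model of Theorem 2, let $f_{\rm sc}$ have an ordinary critical point at some $h\neq0$. For every sufficiently large $R$, the exact free energy has a critical point $(\varepsilon_c,T_c)$, which tends to $(\varepsilon_0,T_0)$ as $R\to\infty$. Put $p_c=-f'$, $u_c=f''''>0$ and $\tau=(T-T_c)\,\partial_Tf''$, with the derivatives taken at this point. At fixed $R$ the following laws hold as the critical point is approached.*

*(a) For $\tau>0$ there is no transition, and at $\varepsilon=\varepsilon_c$ the compressibility obeys*

$$\kappa_T^{-1}\simeq(1+\varepsilon_c)\,\tau. \tag{14}$$

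*(b) For $\tau<0$ there is exactly one first-order transition. The two coexisting phases have*

$$\varepsilon_\pm-\varepsilon_c\simeq\pm\sqrt{6|\tau|/u_c},\qquad \kappa_T^{-1}\simeq2(1+\varepsilon_c)|\tau|. \tag{15}$$

*(c) For $\tau=0$,*

$$p-p_c\simeq-\tfrac16u_c(\varepsilon-\varepsilon_c)^3. \tag{16}$$

*The specific heat at constant volume is continuous. Thus $\beta=1/2$, $\gamma=\gamma'=1$ and $\delta=3$, and the amplitude ratio of the compressibility is 2.*

*Proof.* We use Theorem 2 with $r=5$, which already gives continuity of the specific heat. At $(\varepsilon_0,T_0)$ the map $(\varepsilon,T)\mapsto(f_{\rm sc}'',f_{\rm sc}''')$ has Jacobian $-f_{\rm sc}''''\,\partial_Tf_{\rm sc}''\neq0$. By Eq. (13), the map $(f'',f''')$ has a zero $(\varepsilon_c,T_c)$ nearby.

For $T$ near $T_0$, Eq. (13) also shows that $f''$ is strictly convex on a fixed interval around $\varepsilon_0$ and positive outside it. At $T_c$ it therefore vanishes only at $\varepsilon_c$. With $x=\varepsilon-\varepsilon_c$, Taylor's formula gives

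$$f''=\tau+\tfrac12u_cx^2+O(\tau^2+|\tau x|+|x|^3).$$

Since $\kappa_T^{-1}=(1+\varepsilon)f''$, this proves (a) and (c).

For small $\tau<0$, $f''$ is negative on a single interval, so $f$ has exactly one common tangent. Moreover,

$$|\tau|^{-3/2}\big[f'(\varepsilon_c+|\tau|^{1/2}\xi,T)-f'(\varepsilon_c,T)\big]\to-\xi+\tfrac16u_c\xi^3$$

in $C^1$ on bounded sets. For the limit, the conditions of equal pressure and equal area have the non-degenerate solution $\xi=\pm\sqrt{6/u_c}$. The implicit function theorem gives (b). ∎

The magnetization jump follows from the volume jump: it equals $-(\partial_hf')(\varepsilon_+-\varepsilon_-)+o(|\tau|^{1/2})$.

The hypothesis of Theorem 3 can be met in every crystal satisfying Eq. (2). Take $W=0$, nearest-neighbour Ising spins, and any $J_0>0$, $T_1>0$, $h\ne0$. By the Griffiths inequalities [15], $e=-\partial f_m/\partial J$ is positive and $-T^2\partial_Te\ge J\,{\rm Var}\,E_x>0$. Choose the decreasing exchange law

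$$J(\varepsilon)=J_0-c_1l^2\tanh(\varepsilon/l),\qquad c_1=\frac{3\sqrt3\,K}{4\,e(J_0,T_1)}.$$

The function $f_m$ is smooth by Appendix C, so with $\xi=\varepsilon/l$,

$$f''_{\rm sc}=K+c_1\,e(J_0,T)\tanh''\xi+O(l^2).$$

The error bound is uniform and also holds for derivatives in $\xi$ and $T$. The function $\tanh''$ has a unique, non-degenerate minimum, equal to $-4/(3\sqrt3)$. For small $l$, the implicit function theorem gives an ordinary critical point near $T_1$.

## 4. Final remarks

The self-consistent Gibbs energy of Ref. [1] has been derived from a finite-range quantum Hamiltonian, with the exact magnetic free energy in place of the molecular field one. Its first-order transitions persist when the strain fluctuates locally. For Ising spins in a field on a classical lattice, its ordinary critical points persist as well, with unchanged exponents.

The reason is the gap (3) between the two moduli. At the critical point the magnetic and anharmonic terms cancel $K$, while non-uniform deformations keep a finite stiffness. This mechanism was proposed in Refs. [7]. Theorems 2 and 3 prove that fluctuations on all length scales leave it intact.

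The results have the following limits. They concern a defect-free crystal with periodic boundaries. They require either large cells or large shear stiffness (Appendix E), and the thresholds have not been estimated numerically. The exponents are not proved for quantum phonons or Heisenberg spins. Nothing is claimed about the exponents, or the weak-coupling order of the transition, at the zero-field Curie point.

## Appendix A. Elastic compliance of the cells

Let $(\mathcal P\xi)_x=R^{-3/2}\xi_B$ for $x\in B$. This map is an isometry, and $\theta=R^{-3/2}\mathcal P^{\mathsf T}{\rm div}\,u$. Define

$$\Gamma=\mathcal P^{\mathsf T}\Pi\mathcal P,\qquad \Pi(k)=s(k)\cdot D(k)^{-1}s(k),\qquad s_i(k)=\sin k_i,\qquad \Pi(0)=0.$$

In the classical harmonic crystal, $\theta$ is Gaussian with covariance $TR^{-3}\Gamma$. The matrix $\Gamma$ is non-negative and translation invariant, and it annihilates constants. We measure distances on the torus of cells and write $\langle B\rangle=1+|B|$. We claim that

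$$\|\Gamma\|\le\frac1M+\frac{C_1}R,\qquad |\Gamma_{BB'}|\le C\langle B-B'\rangle^{-3}. \tag{A.1}$$

By Eq. (2), $\Pi(k)=k\cdot A(k)^{-1}k+O(|k|^2)\le M^{-1}+C\sum_i|e^{ik_i}-1|^2$. The function $\mathcal P\xi$ changes only across cell faces, so $\|\nabla\mathcal P\xi\|^2\le12\|\xi\|^2/R$. This proves the first bound.

Next, $|\partial^\alpha\Pi(k)|\le C_\alpha|k|^{-|\alpha|}$. Split $\Pi$ smoothly into pieces supported on $|k|\asymp2^{-i}$. Only those with $2^i\le CL$ contribute on the torus. By integration by parts and Poisson summation, the kernel of each piece is at most $C2^{-3i}(1+2^{-i}|x|)^{-4}$. The sum over $i$ gives $|\Pi_{xy}|\le C(1+|x-y|)^{-3}$.

Summing over $x\in B$ and $y\in B'$ proves the second bound for $|B-B'|\ge4$. For closer cells it follows from the first.

## Appendix B. Bounds on the free energy

For frozen displacements define

$$R^3\Psi(\varphi)=R^3\sum_BW(\varphi_B)-T\ln{\rm Tr}_{\rm spin}\,e^{-H_m(\varphi)/T}.$$

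Removing the bonds that cross cell faces costs $O(R^2)$ per cell. The free energy of an isolated cell differs from $R^3f_m$ by $O(R^2)$. Therefore, uniformly in $\varphi$,

$$\Big|R^3\Psi(\varphi)-R^3\sum_B\Phi(\varphi_B)\Big|\le CN/R. \tag{B.1}$$

Put $\Phi_M(\varepsilon)=\min_\nu\{\int\Phi\,d\nu+\frac12M\,{\rm Var}\,\nu\}$, so that $f_*=f_{\rm ph}+\frac12K\varepsilon^2+\Phi_M$.

*Lower bound.* We apply the Trotter formula with $n$ factors. The heat kernel of $H_{\rm ph}$ is positive, and the spin traces obey Hölder's inequality $|{\rm Tr}\prod_iX_i|\le\prod_i({\rm Tr}X_i^n)^{1/n}$ for positive matrices $X_i$. Letting $n\to\infty$ gives

$${\rm Tr}\,e^{-H/T}\le e^{-NK\varepsilon^2/2T}\,{\rm Tr}_{\rm ph}\,e^{-[H_{\rm ph}+R^3\Psi(\varphi)]/T}. \tag{B.2}$$

Define $M'$ by $1/M'=1/M+(C_1+1)/R$. A supporting line at $\theta=0$ of the convex hull of $\Phi(\varepsilon+\theta)+\frac12M'\theta^2$ gives a number $t$ such that

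$$\Phi(\varepsilon+\theta)\ge\Phi_{M'}(\varepsilon)+t\theta-\tfrac12M'\theta^2\quad\text{for all }\theta.$$

Since $\sum_B\theta_B=0$, Eq. (B.1) yields

$$R^3\Psi\ge N\Phi_{M'}(\varepsilon)-\tfrac12M'\|\mathcal P^{\mathsf T}{\rm div}\,u\|^2-CN/R.$$

The quadratic term changes $D$ into a matrix $D'$, by a perturbation of rank at most $\mathcal N$. By Eq. (A.1), $1-M'\Gamma\ge M'/R$. Hence $D'>0$ and

$$\det D'/\det D=\det(1-M'\Gamma)\ge(M'/R)^{\mathcal N}.$$

An oscillator has free energy $T\ln(\hbar\omega/T)+T\psi(\omega)$, where $\psi=\ln[\sinh(\hbar\omega/2T)/(\hbar\omega/2T)]$ is non-negative and increasing. In the classical case $\psi=0$. The determinant controls the logarithmic terms. By interlacing of eigenvalues, $\sum\psi$ decreases by at most $\mathcal N\psi(\omega_{\max})$. So the phonon free energy decreases by at most $C\mathcal N\ln(2R)\le CN/R$.

Finally, the optimal $\nu$ for $\Phi_{M'}$ has variance at most $4\|\Phi\|_\infty/M'$, so $\Phi_M-\Phi_{M'}\le C/R$. Thus $f\ge f_*-C/R$.

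*Upper bound.* Fix a displacement $\bar u$, with cell deformations $\bar\varphi$. As a trial state take the product of the harmonic Gibbs state shifted by $\bar u$ and the spin Gibbs state at $\bar\varphi$. In the harmonic state the mean square of $\theta_B$ is at most $(T+\hbar\omega_{\max}/2)\|\Gamma\|R^{-3}$. As $J$ and $W$ are Lipschitz, the Gibbs variational principle bounds the total free energy by

$$Nf_{\rm ph}+\tfrac12NK\varepsilon^2+\tfrac12\bar u\cdot D\bar u+R^3\Psi(\bar\varphi)+CNR^{-3/2}+o(N). \tag{B.3}$$

Let the optimal $\nu$ for $\Phi_M$ give weights $q_1,q_2$ to $\varepsilon+\vartheta_1$ and $\varepsilon+\vartheta_2$. Let $G$ be a continuous function of period 1 with slope $\vartheta_i$ on an interval of length $q_i$. Let $a,n$ be the minimizers defining $M$. Choose $k\in L^{-1}\mathbb Z^3$ with $|k|\to0$ and $k/|k|\to n$, and set

$$\bar u_x=a\,G(k\cdot x)/|k|+{\rm const}.$$

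This layered displacement has bounded gradient. Except for a fraction $O(R|k|)$ of the sites, it is affine throughout a cell and its interaction range, with gradient $\vartheta_i\,a\otimes k/|k|$. As $L\to\infty$, its elastic energy per atom tends to $\frac12M\,{\rm Var}\,\nu$, and $\mathcal N^{-1}\sum_B\Phi(\bar\varphi_B)\to\int\Phi\,d\nu$. Eqs. (B.1) and (B.3) give $f\le f_*+C/R$. ∎

## Appendix C. Spin correlations in a field

Let $\lambda=0$, $J\ge0$ and, without loss of generality, $h>0$. We write $\partial_B=\partial/\partial\varphi_B$, and $\Psi''$ for the Hessian. We prove, uniformly in $\varphi$ and for $n\ge1$,

$$\big|\partial^\alpha_{T,h}\,\partial_{B_1}\cdots\partial_{B_n}\Psi\big|\le C_{n,\alpha}\,e^{-c\,{\rm diam}\{B_1,\dots,B_n\}},\qquad |\partial^\alpha_{T,h}\Psi|\le C_\alpha\mathcal N. \tag{C.1}$$

We also prove, for $L$ large enough at given $R$,

$$\sum_{B'}\big|\Psi''_{BB'}-\Phi''(\varphi_B)\,\delta_{BB'}\big|\le C/R. \tag{C.2}$$

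We first show that joint cumulants of the variables $E_x$ and $S^z_x$ decay exponentially in the diameter of their sites, uniformly in bounded non-negative couplings. The argument follows Refs. [16].

Give each site its own fugacity $z_x=e^{-h_x/T}$. Up to a prefactor, the partition function is a polynomial $Z$ of degree $2S$ in each $z_x$. The Lee–Yang theorem for ferromagnetic pair interactions and arbitrary spin [15] states that $Z\ne0$ if all $|z_x|<1$.

Fix $\rho$ with $e^{-h/T}<\rho<1$. Factorizing $Z$ in one variable shows that moving this variable from $|z_x|\le\rho$ to any point of the unit disc multiplies $|Z|$ by at most $[2/(1-\rho)]^{2S}$. We repeat this for finitely many variables and use Cauchy's formula. All moments and cumulants of a given order are then analytic and uniformly bounded for $z_x\equiv z$, $|z|\le\rho$.

In the Mayer series of $\ln[Z(z)/Z(0)]$, each term of order $z^l$ involves only a connected cluster of at most $l$ sites and its neighbours. A cumulant whose sites have diameter $d$ therefore vanishes at $z=0$ to order at least $cd-C$. The Schwarz lemma bounds it by $C(|z|/\rho)^{cd}$.

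By the chain rule, each derivative in Eq. (C.1) is, apart from a local $W$ term, $R^{-3}$ times a sum of such cumulants with bounded coefficients. Each cumulant has a site in every listed cell. There are $R^3$ choices for the first site, or $N$ if no cell is listed, and the remaining sums converge exponentially. This proves (C.1). Applied to uniform $\varphi$, it shows that $\Phi$ is smooth and that its finite-volume versions converge with all derivatives.

The off-diagonal part of Eq. (C.2) is at most

$$CR^{-3}\sum_{x\in B,\ y\notin B}e^{-c|x-y|}\le C/R.$$

Now interpolate all couplings outside $B$ linearly to the value $J(\varphi_B)$. The resulting change of $\Psi''_{BB}$ is a sum of cumulants with one site outside $B$, so it obeys the same bound. For uniform $\varphi$, the row sum of $\Psi''$ is the finite-volume value of $\Phi''(\varphi_B)$. This proves (C.2).

## Appendix D. Smoothness of the free energy

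The proof combines Langevin dynamics and weighted estimates, as used for gradient models [13,17], with the idea of bounding moments through sensitivity to the noise [18]. Constants may depend on $r$.

Condition (12) means $\inf\Phi''>-M$. By Eqs. (A.1) and (C.2), there are $Q\ge0$ and $c_0\in(0,\frac12]$ such that, for a small rectangle $U$ and large $R$,

$$\Psi''\ge-Q,\qquad 1-Q\|\Gamma\|\ge c_0. \tag{D.1}$$

Also, $f_*=f_{\rm sc}$ on $\mathbb R\times U$. The small parameter will be $\eta=(\|\Gamma\|/R^3)^{1/2}$.

*Step 1: dynamics.* Let $\mathsf b(t)$ be a standard Brownian motion in $\mathbb R^{\mathcal N}$. Define

$$\zeta(t)=\sqrt2\int_0^te^{-(t-s)}\Gamma^{1/2}d\mathsf b(s),$$

$$\varphi(t)=\varepsilon+\sqrt{T/R^3}\,\zeta(t)-\int_0^te^{-(t-s)}\,\Gamma\,\nabla\Psi(\varphi(s))\,ds. \tag{D.2}$$

Then $\theta=\varphi-\varepsilon$ is a Langevin process on the range of $\Gamma$. Its invariant density is proportional to $\exp\{-R^3[\frac12\theta\cdot\Gamma^{-1}\theta+\Psi]/T\}$, which is the exact equilibrium distribution of the cell deformations. By Eq. (D.1) the potential is uniformly convex. At fixed $L$ the process therefore converges to equilibrium, together with its second moments.

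*Step 2: weighted estimate.* Let $\mathcal U(t,s)$ be the propagator of $\dot v=-[1+\Gamma\Psi''(\varphi(t))]v$. A solution can be written as $v(t)=e^{-(t-s)}v(s)+\Gamma^{1/2}\chi(t)$, where $\chi(s)=0$ and

$$\dot\chi=-(1+\Gamma^{1/2}\Psi''\Gamma^{1/2})\chi-e^{-(t-s)}\Gamma^{1/2}\Psi''v(s).$$

The symmetric matrix in parentheses is at least $c_0$. Hence $\|\mathcal U(t,s)\|\le Ce^{-c_0(t-s)}$ in $\ell^2$.

Introduce the norms $\|v\|_{(a)}^2=\sum_B\langle B\rangle^{-2a}v_B^2$ for $0\le a\le1$. Both $\Gamma$ and $\Psi''$ have entries bounded by $C\langle B-B'\rangle^{-3}$. Conjugation by the weight $\langle B\rangle^{-a}$ changes such entries by at most

$$Ca\,\langle B-B'\rangle^{-2}\big(\langle B\rangle^{-1}+\langle B'\rangle^{-1}\big).$$

This kernel has operator norm at most $Ca$. To see this, use the Schur test with the vector $\langle B\rangle^{-3/2}$ and the bound $\sum_{B'}\langle B-B'\rangle^{-2}\langle B'\rangle^{-\kappa}\le C\langle B\rangle^{1-\kappa}$ for $\kappa=3/2$ and $5/2$.

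Thus $\Gamma$ and $\Psi''$ are bounded in the weighted norms. Duhamel's formula and Gronwall's inequality give an $a_0>0$ such that, for every realization of the noise,

$$\|\mathcal U(t,s)v\|_{(a)}\le Ce^{-c_0(t-s)/2}\|v\|_{(a)},\qquad 0\le a\le a_0. \tag{D.3}$$

*Step 3: sensitivity to the noise.* Let $v_\alpha=\partial^\alpha\varphi$ denote derivatives with respect to $(\varepsilon,T,h)$ at fixed noise. Put $b=a_0/r$ and $q=\max(2r,4/b)$, and define

$$X(t)=\max\Big\{1,\ \max_{B,\ 1\le|\alpha|\le r}\langle B\rangle^{-b}|v_\alpha(B,t)|^{1/|\alpha|}\Big\},\qquad \mathcal X(t)=\sup_{s\le t}\|X(s)\|_{L^q}.$$

The $L^q$ norms refer to the noise. For fixed $L$ and $t$, Gronwall's inequality bounds each $v_\alpha$ by a polynomial in $\sup_{s\le t}\|\zeta(s)\|$. So $\mathcal X(t)$ is finite.

Let $\delta_\xi$ be the derivative under the shift $d\mathsf b\to d\mathsf b+\xi\,ds$, where $\int\|\xi\|^2ds\le1$. Then $\|\delta_\xi\zeta(t)\|\le\|\Gamma\|^{1/2}$. By Eq. (D.2) and the Leibniz rule, $w_\alpha=\delta_\xi v_\alpha$ satisfies

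$$w_\alpha(t)=\frac{\partial^\alpha\sqrt T}{R^{3/2}}\,\delta_\xi\zeta(t)-\int_0^te^{-(t-s)}\Gamma\Big[\Psi''w_\alpha+\sum_{\alpha'<\alpha}\binom{\alpha}{\alpha'}\Psi''_{\alpha-\alpha'}w_{\alpha'}\Big](s)\,ds. \tag{D.4}$$

Here $\Psi''_\alpha$ is the total derivative $\partial^\alpha$ of the matrix $\Psi''(\varphi(s))$.

By definition, $|v_\alpha(B)|\le(X\langle B\rangle^b)^{|\alpha|}$ for $1\le|\alpha|\le r$. The chain rule and Eq. (C.1) then give

$$|\Psi''_\alpha(B,B')|\le Ce^{-c|B-B'|}\big(X\langle B\rangle^b\big)^{|\alpha|},\qquad\text{so}\qquad \|\Psi''_\alpha w\|_{(a+b|\alpha|)}\le CX^{|\alpha|}\|w\|_{(a)}.$$

Set $Y_\alpha(t)=\sup_\xi\|w_\alpha(t)\|_{(b|\alpha|)}$. The first term on the right of Eq. (D.4) has norm at most $C\eta$. We subtract it from $w_\alpha$ and solve for the remainder with the propagator $\mathcal U$. Since $b|\alpha|\le a_0$, Eq. (D.3) gives

$$Y_\alpha(t)\le C\eta+C\sum_{\alpha'<\alpha}\int_0^te^{-c_0(t-s)/2}X(s)^{|\alpha|-|\alpha'|}\,Y_{\alpha'}(s)\,ds.$$

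In particular $Y_0\le C\eta$. Induction on $|\alpha|$, with the Minkowski and Hölder inequalities, yields

$$\|Y_\alpha(t)\|_{L^{q/|\alpha|}}\le C\eta\,\mathcal X(t)^{|\alpha|},\qquad 1\le|\alpha|\le r. \tag{D.5}$$

*Step 4: closing the estimate.* The Gaussian Poincaré inequality [19] states that, for a smooth functional $F$ of the noise and $q'\ge2$,

$$\|F-\mathbb EF\|_{L^{q'}}\le C_{q'}\big\|\sup_\xi|\delta_\xi F|\big\|_{L^{q'}},$$

with a constant independent of the dimension.

The law of the process is translation invariant, and $\sum_B\theta_B=0$. Therefore $\mathbb E\,v_\alpha(B,t)=\partial^\alpha\varepsilon$, which is 0 or 1 for $|\alpha|\ge1$. The weight equals 1 at the origin, so $|w_\alpha(0,t)|\le Y_\alpha(t)$. By Eq. (D.5) and translation invariance,

$$\|v_\alpha(B,t)\|_{L^{q/|\alpha|}}\le1+C\eta\,\mathcal X(t)^{|\alpha|}\quad\text{for all }B. \tag{D.6}$$

In the same way, $\|\theta_B(t)\|_{L^2}\le C\eta$. On the other hand,

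$$\mathbb EX^q\le1+\sum_{\alpha,B}\langle B\rangle^{-bq}\,\mathbb E|v_\alpha(B)|^{q/|\alpha|},$$

and $\sum_B\langle B\rangle^{-bq}\le C$ because $bq\ge4$. Inserting Eq. (D.6), we obtain

$$\mathcal X(t)\le C+C\eta^{1/r}\mathcal X(t).$$

For small $\eta$ it follows that $\mathcal X(t)\le2C$, uniformly in $t$, $L$, $R$ and $\varepsilon$.

*Step 5: derivatives of the free energy.* Let $\Xi_L$ be the finite-volume free energy per atom minus its harmonic part. It equals $-(T/N)\ln\mathbb E_0e^{-R^3\Psi(\varepsilon+\theta)/T}$, where $\mathbb E_0$ is the Gaussian average of Appendix A. Consequently $\partial_\varepsilon\Xi_L$, $\partial_h\Xi_L$ and $\partial_T(\Xi_L/T)$ are the equilibrium averages of

$$\frac1{\mathcal N}\sum_B\partial_B\Psi,\qquad \frac1{\mathcal N}\partial_h\Psi,\qquad \frac1{\mathcal N}\Big[\partial_T\frac\Psi T+\frac{\theta\cdot\nabla\Psi}{2T^2}\Big].$$

Evaluate these expressions on $\varphi(t)$ and differentiate up to $r$ times. Each term contains a derivative of $\Psi$, a product $\prod_iv_{\alpha_i}(B_i)$ with $\sum_i|\alpha_i|\le r$, and at most one factor $\theta_B$. Its expectation is bounded by Eqs. (C.1) and (D.6) and Hölder's inequality, since $q\ge2r$.

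Uniform derivative bounds pass to the limit $t\to\infty$, so $\Xi_L$ is bounded in $C^{r+1}$ uniformly in $L$ and $R$. Letting $L\to\infty$, we find that $f-f_{\rm sc}$ has $r$ bounded and Lipschitz derivatives, uniformly in $R$. Theorem 1 gives $|f-f_{\rm sc}|\le C/R$. The Landau–Kolmogorov interpolation inequality now yields Eq. (13). ∎

## Appendix E. The case of exchange depending on bond lengths

The cells can be dispensed with if the crystal is stiff in shear. Let $B=(x,i)$ now label nearest-neighbour bonds, and put

$$\varphi_B=\varepsilon+\theta_B,\qquad \theta_B=3\big(u^i_{x+e_i}-u^i_x\big).$$

In the linear approximation the bond length is $1+\varphi_B/3$. Each bond carries its own exchange integral $J(\varphi_B)$ and the anharmonic energy $W(\varphi_B)/3$.

Take $D=D_0+\sigma D_1$, where $D_0$ satisfies Eq. (2). The energy defining $D_1$ is the squared norm of the traceless strain, summed over all sites and the eight choices of one-sided differences. It leaves $K$ unchanged. It also satisfies $D_1(k)\ge c|k|^2$, because the traceless part of ${\rm sym}(a\otimes n)$ has squared norm at least $|a|^2|n|^2/6$ for all complex $a,n$.

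**Theorem 4.** *For this model and sufficiently large $\sigma$, Theorems 1–3 and the Corollary hold with $f_*$ replaced by $f_{\rm sc}$ and $R$ replaced by $\sigma^{1/4}$. Condition (12) is not needed.*

*Proof.* Let $T\Gamma$ be the classical harmonic covariance of $\theta$. Its symbol is a $3\times3$ matrix with $|\partial^\alpha\Gamma(k)|\le C_\alpha\sigma^{-1}|k|^{-|\alpha|}$. As in Appendix A,

$$\|\Gamma\|\le C/\sigma,\qquad |\Gamma_{BB'}|\le C\sigma^{-1}\langle B-B'\rangle^{-3}.$$

Since $\omega_{\max}\le C\sigma^{1/2}$, the mean square of $\theta_B$ in the quantum harmonic crystal is at most $C\sigma^{-1/2}$.

Replacing every $\varphi_B$ by $\varepsilon$ changes $H$, in the operator sense, by at most

$$C\sum_B|\theta_B|\le CN\sigma^{-1/4}+\sigma^{1/4}\|\theta\|^2.$$

For large $\sigma$, adding or subtracting the last term leaves the force constants between $D/2$ and $2D$. By the Bogoliubov inequality, it changes the phonon free energy by at most $CN\sigma^{1/4}\sigma^{-1/2}$. Hence $|f-f_{\rm sc}|\le C\sigma^{-1/4}$, and the Corollary follows as before.

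The proof of Eq. (C.1) applies to bond couplings with $R=1$. It bounds $\Psi''$, so Eq. (D.1) holds for large $\sigma$. The sum of $\theta_B$ vanishes for each bond direction separately, and $\eta\le C\sigma^{-1/2}$. Appendix D therefore applies with three variables per site, and Theorem 3 follows from it as in Section 3.3. ∎
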